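\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\begin{document}

\title[Analytic hypoellipticity by Taylor polynomials]
{Analytic Hypoellipticity with a Degenerate First Eigenvalue:\\
a Proof by Taylor Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Albano, Bove and Tartakoff. It concerns
second order operators with symplectic double characteristics whose first
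eigenvalue vanishes on a symplectic submanifold of codimension two. An adapted
FBI transform reduces analytic hypoellipticity to an elementary inequality for
the coefficients of a polynomial.

We also show by an example that a condition on the higher eigenvalues, tacit in
the original statement, cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the principal symbol of an operator vanishes to second order on a
symplectic manifold, the regularity of the solutions is governed by the
eigenvalues of a harmonic oscillator, shifted by the subprincipal symbol. If none
of them vanishes, the operator is hypoelliptic with loss of one derivative
(\cite{Sj74}, \cite{BGH}). It is then also analytic hypoelliptic, by the work of
F.~Treves \cite{Tr} and D.~S.~Tartakoff \cite{Ta}; see also \cite{Me} and
\cite{Sj83}. At the other extreme, E.~M.~Stein \cite{St} and K.~H.~Kwon
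\cite{Kw} treated cases where an eigenvalue vanishes identically to leading
order.

In between, an eigenvalue may vanish on a submanifold and satisfy a Poisson
bracket condition there. B.~Helffer \cite{He} obtained $C^\infty$
hypoellipticity with loss of $3/2$ derivatives in this situation. P.~Albano,
A.~Bove and D.~S.~Tartakoff \cite{ABT} proved the analytic counterpart for the
first eigenvalue. Their proof, the only one we know of, follows \cite{Sj83}. It
constructs a parametrix for the localized operator, patches weighted $L^2$
estimates over three microlocal regions, deforms the weight, and finally invokes
the Tartakoff--Treves theorem.

Our purpose is to give a proof that needs none of these steps. We choose the FBI
transform so that the transformed operator, divided by the semiclassical
parameter $h$, is a perturbation of
\[
Bz\cdot\partial_z+w+\ell(z).
\]
Here $z\in\C^\nu$ and $w\in\C$ are among the variables, the matrix $B$ has its
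spectrum in the right half plane, and $\ell$ is a linear form. The first term
controls every monomial containing $z$, and multiplication by $w$ controls the
others. In the $\ell^1$ norm of the Taylor coefficients this lower bound
survives the perturbation on polynomials of degree up to a small multiple of
$1/h$. The terms of higher degree are exponentially small by Cauchy's
inequalities. The same argument reproves the Tartakoff--Treves theorem at the
points where no eigenvalue vanishes. From analytic microlocal analysis we quote
only elliptic regularity and two general properties of FBI transforms, stated in
Theorem~\ref{t:fbi}.

Several ingredients are borrowed. The linear algebra of Section~\ref{ss:lin} is
due to J.~Sj\"ostrand \cite{Sj74}. For quadratic operators, M.~Hitrik,
J.~Sj\"ostrand and J.~Viola \cite{HSV} combine the normal form
$Bz\cdot\partial_z$ with truncation of Taylor series at degree
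$\mathcal O(1/h)$, building on \cite{GS}; theirs is the method closest to ours.
Complex normal forms at multiple characteristics go back to M.~Kashiwara,
T.~Kawai and T.~Oshima \cite{KKO}. Building a canonical transformation into the
FBI phase is a device of \cite{Sj82}, used for a related problem in \cite{HZ}.
What we add is the estimate of Proposition~\ref{p:est} and its use in this
problem.

\section{Statement of the result}

Let $P(y,D)=p_2(y,D)+p_1(y,D)+\cdots$ be a properly supported classical analytic
pseudodifferential operator of order two in an open set $\Omega\subset\R^n$. We
write $\sigma=d\eta\wedge dy$ and
$\{f,g\}=H_fg=f'_\eta\cdot g'_y-f'_y\cdot g'_\eta$. The hypotheses are those of
\cite{ABT}.
\begin{itemize}
\item[$(H1)$] The zero set of $p_2$ is a real analytic symplectic manifold
$\Sigma_1\subset T^*\Omega\setminus0$, of codimension $2\nu$, and $|p_2|$ is
locally comparable to the square of the distance to $\Sigma_1$.
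\end{itemize}
At $\rho\in\Sigma_1$ define the bilinear form $Q$ and the Hamilton matrix $F$ by
\[
Q(v,v')=\tfrac12\langle\hess p_2(\rho)v,v'\rangle=\sigma(v,Fv').
\]
Thus $2F$ is the linearization of $H_{p_2}$ at $\rho$.
\begin{itemize}
\item[$(H2)$] For real $v$, the values $Q(v,v)$ lie in a closed sector
$\Gamma\subset\C$ with vertex $0$ and opening less than $\pi$.
\end{itemize}
The nonzero eigenvalues of $F$ are then $\pm i\mu_1,\dots,\pm i\mu_\nu$, with
$\mu_j\in\Gamma$ (see Section~\ref{ss:lin}). On $\Sigma_1$ put
\[
p^s=p_1+\frac i2\sum_j\partial_{y_j}\partial_{\eta_j}p_2,\qquad
\tr^+p_2=\sum_j\mu_j,\qquad q=p^s+\tr^+p_2 .
\]
\begin{itemize}
\item[$(H3)$] The zero set of $q$ is a real analytic symplectic submanifold
$\Sigma_2$ of codimension two in $\Sigma_1$, and $\frac1i\{\bar q,q\}>0$ on
$\Sigma_2$, the bracket being that of $\Sigma_1$.
\end{itemize}
The function $q$ is the first eigenvalue. The higher ones are
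$q+2\alpha\cdot\mu$, with $0\ne\alpha\in\N^\nu$.

\begin{theorem}\label{t:main}
Assume $(H1)$--$(H3)$ and let $\rho_0\in T^*\Omega\setminus0$. If
$\rho_0\in\Sigma_1\setminus\Sigma_2$, assume also that
\begin{equation}\label{eq:high}
q(\rho_0)+2\alpha\cdot\mu(\rho_0)\ne0\qquad\text{for all }0\ne\alpha\in\N^\nu .
\end{equation}
Then, for every $u\in\mathcal D'(\Omega)$,
\[
\rho_0\notin WF_a(Pu)\ \Longrightarrow\ \rho_0\notin WF_a(u).
\]
\end{theorem}

Condition \eqref{eq:high} is automatic on and near $\Sigma_2$, because the
$\mu_j$ lie in $\Gamma\setminus0$. Hence $(H1)$--$(H3)$ alone make $P$ analytic
hypoelliptic in a conic neighborhood of $\Sigma_2$. If \eqref{eq:high} holds on
the rest of $\Sigma_1$, then $P$ is analytic hypoelliptic in $\Omega$.

This is the full content of the theorem of \cite{ABT}. Condition
\eqref{eq:high} is not listed there, but it is needed when the Tartakoff--Treves
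theorem is applied away from $\Sigma_2$. Without it the global statement is
false, as we show in Section~\ref{s:model}.

\begin{example}\label{ex}
For $\kappa>1$ consider in $\R^3$
\[
P_\kappa=D_1^2+y_1^2(D_2^2+D_3^2)+iy_2D_2-\kappa D_3 .
\]
Here $\Sigma_1=\{y_1=\eta_1=0\}$, $\mu=(\eta_2^2+\eta_3^2)^{1/2}$ and
$q=\mu-\kappa\eta_3+iy_2\eta_2$. Where $\re q=0$ we have $\eta_2\ne0$, so
$\Sigma_2=\Sigma_1\cap\{y_2=0,\ \mu=\kappa\eta_3\}$, and on this set
$\frac1i\{\bar q,q\}=2\eta_2^2/\mu>0$. Thus $(H1)$--$(H3)$ hold for every
$\kappa>1$. For $\kappa<3$ condition \eqref{eq:high} holds everywhere as well,
and $P_\kappa$ is analytic hypoelliptic.
\end{example}

\section{The localized operator}

Off $\Sigma_1$ the theorem is analytic elliptic regularity. From now on we fix
$\rho_0=(y_0,\eta_0)\in\Sigma_1$ as in the theorem and put $q_0=q(\rho_0)$.
Multiplying $P$ by a constant, we may assume that $\Gamma\setminus0$ lies in the
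open right half plane.

\subsection{The Hamilton matrix}\label{ss:lin}

Let $E_0\subset\C^{2n}$ be the complexification of $T_{\rho_0}\Sigma_1$, and set
\[
G=\tfrac2iF(\rho_0),\qquad b(v)=\tfrac1i\sigma(v,\bar v)\in\R .
\]

\begin{lemma}\label{l:lin}
There are complex linear symplectic coordinates on $\C^{2n}$,
$x=(z,x')$ and $\xi=(\zeta,\xi')$ with $z,\zeta\in\C^\nu$, such that:
\begin{itemize}
\item[(i)] $E_0=\{z=\zeta=0\}$ and $Q(v,v)=iBz\cdot\zeta$, where $B$ is
triangular, with diagonal entries $2\mu_j$ and off-diagonal entries as small as
we wish;
\item[(ii)] $b$ is negative definite on $\{x=0\}$;
\item[(iii)] if $q_0=0$, then $dq(\rho_0)$ coincides on $E_0$ with the
coordinate $w=x'_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $G$ vanishes on $E_0$ and preserves its symplectic complement
$E_0^\sigma$. By $(H1)$ and $(H2)$,
\[
Q(\bar v,v)=Q(\re v,\re v)+Q(\im v,\im v)\in\Gamma\setminus0,
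\qquad 0\ne v\in E_0^\sigma .
\]
If such a $v$ satisfies $Gv=2\mu v$, then $Q(\bar v,v)=\mu\,b(v)$, so one of
$\pm\mu$ lies in $\Gamma\setminus0$. Hence $E_0^\sigma=E_+\oplus E_-$, where
$E_\pm$ is the spectral subspace of $G$ for the half plane $\pm\re>0$.

The flow $e^{tG}$ preserves $\sigma$ and contracts $E_\pm$ as $t\to\mp\infty$.
So $E_\pm$ are isotropic, of dimension $\nu$, and dual to each other. For
$0\ne v\in E_-$ the curve $v_t=e^{tG}v$ satisfies
$\frac d{dt}b(v_t)=4\re Q(\bar v_t,v_t)>0$ and tends to $0$ as $t\to+\infty$.
Therefore $b(v)<0$.

Take coordinates $z$ on $E_+$ in which the matrix $B$ of $G$ is triangular, and
rescale them to make its off-diagonal entries small. Let $\zeta$ be the dual
coordinates on $E_-$. Then (i) follows from
$Q(v,v)=\frac i2\sigma(v,Gv)$.

Finally let $(s,\theta)$ be real linear coordinates on $T_{\rho_0}\Sigma_1$ with
$\sigma=d\theta\wedge ds$, and put $x'=c(\theta+is)$, $\xi'=-s/c$, with $c>0$.
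On $E_0\cap\{x'=0\}$ we have $b=-2|s|^2$. Since $E_0$ and $E_0^\sigma$ are
orthogonal for the Hermitian form $b$, this gives (ii). If $q_0=0$, then $(H3)$
allows us to take $c^2=\{\re q,\im q\}(\rho_0)$, $\theta_1=d\re q/c$ and
$s_1=d\im q/c$. This gives (iii).
\end{proof}

Since $\re\mu_j>0$ and \eqref{eq:high} holds, there is $c_0>0$ such that
\begin{equation}\label{eq:gap}
|q_0+2\alpha\cdot\mu|\ge c_0(1+|\alpha|),\qquad\alpha\in\N^\nu,
\end{equation}
except for $\alpha=0$ when $q_0=0$. We fix the coordinates so that the moduli of
the off-diagonal entries of $B$ add up to at most $c_0/2$.

\subsection{The estimate for the localized operator}

For $0<r<1$ and a power series $V=\sum V_\alpha x^\alpha$ put
\[
\|V\|=\sum_\alpha|V_\alpha|\,r^{|\alpha|}.
\]
The operator $N=z\cdot\partial_z$ multiplies each monomial by its degree in $z$.
Hence
\begin{equation}\label{eq:basic}
\|x_jV\|=r\|V\|,\qquad r\|\partial_{z_j}V\|\le\|NV\|,\qquad
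\|V\|\le\|V|_{z=0}\|+\|NV\|.
\end{equation}
Given a linear form $\ell$, define the localized operator $P_0$ and a weight
$\omega$ by
\[
\begin{array}{lll}
P_0=Bz\cdot\partial_z+q_0, & \omega=1, & \text{if }q_0\ne0,\\[4pt]
P_0=Bz\cdot\partial_z+w+\ell(z),\quad & \omega=r,\quad & \text{if }q_0=0 .
\end{array}
\]

\begin{lemma}\label{l:loc}
There is $C>0$ such that, for all small $r$ and all polynomials $V$,
\[
\|NV\|+\omega\|V\|\le C\|P_0V\|.
\]
\end{lemma}

\begin{proof}
The diagonal part of $Bz\cdot\partial_z$ multiplies $z^\alpha x'^\beta$ by
$2\alpha\cdot\mu$. By \eqref{eq:basic}, the off-diagonal part applied to $V$ has
norm at most $\frac{c_0}2\|NV\|$. If $q_0\neq0$, the lemma now follows from
\eqref{eq:gap}.

If $q_0=0$, the same reasoning gives
\[
\tfrac{c_0}2\|NV\|\le\|Bz\cdot\partial_zV\|\le\|P_0V\|+Cr\|V\|.
\]
Moreover $(P_0V)|_{z=0}=wV|_{z=0}$, so that $r\|V|_{z=0}\|\le\|P_0V\|$. By
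\eqref{eq:basic},
\[
r\|V\|\le\|P_0V\|+r\|NV\|.
\]
For small $r$ these two inequalities imply the lemma.
\end{proof}

\section{The local a priori estimate}

A symbol $f=\sum f_{\alpha\beta}x^\alpha\xi^\beta$, holomorphic near
$0\in\C^{2n}$, acts on polynomials by
$f(x,hD)=\sum f_{\alpha\beta}x^\alpha(hD)^\beta$, where $D=\frac1i\partial_x$.
We consider symbols
\[
A(x,\xi;h)=a_0(x,\xi)+ha_1(x,\xi)+\mathcal O(h^2),
\]
holomorphic in a fixed neighborhood of $0$, with a uniform remainder, such that
\begin{gather}
a_0=iBz\cdot\zeta+\sum_{j=1}^\nu R_j(x,\xi)\zeta_j,\qquad
R_j=\mathcal O(|(x,\xi)|^2),\label{eq:A1}\\
a_1(0)=q_0,\qquad\text{and}\quad da_1(0)=w\ \text{ on }E_0\ \text{ if }q_0=0 .
\label{eq:A2}
\end{gather}

\begin{proposition}\label{p:est}
Assume \eqref{eq:A1} and \eqref{eq:A2}. For every $M\ge1$ there are $C,r_0>0$
such that
\[
hr\|V\|\le C\|A(x,hD)V\|
\]
whenever $0<r<r_0$, $0<h\le r^2$, and $V$ is a polynomial of degree at most
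$Mr^2/h$.
\end{proposition}

\begin{proof}
The polynomials of degree at most $Mr^2/h$ are stable under differentiation, and
on them $\|hD_jV\|\le Mr\|V\|$. Suppose that $f$ is holomorphic and bounded in a
fixed polydisc and vanishes to order $k$ at $0$. By Cauchy's inequalities, for
small $r$,
\begin{equation}\label{eq:f}
\|f(x,hD)V\|\le\sum_{\alpha,\beta}|f_{\alpha\beta}|(Mr)^{|\alpha|+|\beta|}\|V\|
\le C_Mr^k\sup|f|\,\|V\|.
\end{equation}

We compare $h^{-1}A(x,hD)$ with $P_0$. First,
\[
h^{-1}a_0(x,hD)=Bz\cdot\partial_z+\sum_jR_j(x,hD)D_{z_j},
\]
and by \eqref{eq:f} and \eqref{eq:basic},
\[
\|R_j(x,hD)D_{z_j}V\|\le Cr^2\|D_{z_j}V\|\le Cr\|NV\|.
\]
Next, if $q_0\ne0$, the symbol $a_1-q_0$ contributes at most $Cr\|V\|$. If
$q_0=0$, then
\[
a_1=w+\ell(z)+\ell'(\zeta)+\mathcal O(|(x,\xi)|^2)
\]
with linear forms $\ell,\ell'$, and we use this $\ell$ in $P_0$. The last two
terms contribute at most $C(h/r)\|NV\|+Cr^2\|V\|$. Finally, the remainder in $A$
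contributes at most $Ch\|V\|$. Since $h\le r^2$, in both cases
\[
\|h^{-1}A(x,hD)V-P_0V\|\le Cr\big(\|NV\|+\omega\|V\|\big).
\]
For small $r$ this error is absorbed by Lemma~\ref{l:loc}. As $\omega\ge r$, the
proposition follows.
\end{proof}

\section{The construction of the phase}

We now find an FBI transform that turns $h^2P$ into an operator satisfying
\eqref{eq:A1} and \eqref{eq:A2}.

\subsection{The outgoing manifold}

\begin{lemma}\label{l:W}
There are holomorphic symplectic coordinates $(x,\xi)$ centered at $\rho_0$,
whose differentials at $\rho_0$ are the coordinates of Lemma~\ref{l:lin}, such
that $\{\zeta=0\}$ contains $\Sigma_1$ and $p_2$ vanishes on $\{\zeta=0\}$.
\end{lemma}

\begin{proof}
The field $X=\frac1iH_{p_2}$ vanishes on the local complexification
$\Sigma_1^\C$ of $\Sigma_1$, and its linearization at $\rho_0$ is $G$. We
construct its unstable manifold by the classical Lyapunov--Perron method.

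Fix $0<\delta<2\min\re\mu_j$, and let $\Pi$ be the projection onto $E_+$ along
$E_0\oplus E_-$. Let $\mathcal B$ be the Banach space of continuous curves
$v\colon(-\infty,0]\to\C^{2n}$ with $\sup e^{-\delta t}|v(t)|<\infty$, and let
$\mathcal B^1=\{v: v,\dot v\in\mathcal B\}$. Since $X=0$ on $\Sigma_1^\C$, the
map
\[
\Sigma_1^\C\times\mathcal B^1\ni(\rho,v)\longmapsto
\big(\dot v-X(\rho+v),\,\Pi v(0)\big)\in\mathcal B\times E_+
\]
is defined and holomorphic near $(\rho_0,0)$, and it vanishes for $v=0$. Its
derivative in $v$ at $(\rho_0,0)$ is $v\mapsto(\dot v-Gv,\Pi v(0))$. This has
the bounded inverse
\[
(f,v_+)\longmapsto e^{tG}v_++\int_0^te^{(t-s)G}\Pi f(s)\,ds
+\int_{-\infty}^te^{(t-s)G}(1-\Pi)f(s)\,ds .
\]
The implicit function theorem gives integral curves
$\gamma_t(\rho,v_+)=\rho+v(t)$ of $X$, for $t\le0$, with $\Pi v(0)=v_+$. They
depend holomorphically on $(\rho,v_+)$ near $(\rho_0,0)$. We have
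$\gamma_t(\rho,0)=\rho$, and $d\gamma_0(\rho_0,0)$ is the inclusion of
$E_0\oplus E_+$. So $\gamma_0$ parametrizes a complex manifold
$W\supset\Sigma_1^\C$ of codimension $\nu$, tangent at $\rho_0$ to
$E_0\oplus E_+$.

Since $X$ preserves $p_2$ and $\sigma$, the pullbacks $\gamma_t^*p_2$ and
$\gamma_t^*\sigma$ do not depend on $t$. As $t\to-\infty$, $\gamma_t$ converges
to the projection $(\rho,v_+)\mapsto\rho$ uniformly, and hence with its
derivatives. It follows that $p_2=0$ on $W$ and that $\sigma|_W$ has a kernel of
dimension $\nu$. Thus $W$ is involutive.

In the linear coordinates, centered at $\rho_0$, write
$W=\{\zeta=g(z,x',\xi')\}$, where $g$ vanishes to second order at $0$. The
brackets $\{\zeta_j-g_j,\zeta_k-g_k\}$ vanish on $W$ and are independent of
$\zeta$, so they vanish identically. Also
$\{\zeta_j-g_j,z_k\}=\delta_{jk}$. By the holomorphic Darboux theorem, the
functions $z$ and $\zeta-g$ can be completed to symplectic coordinates centered
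at $\rho_0$. After a linear symplectic change, the added coordinates have the
same differentials at $\rho_0$ as $x',\xi'$.
\end{proof}

In these coordinates every monomial of $p_2$ contains a factor $\zeta_j$, and
the quadratic part is $iBz\cdot\zeta$. So $p_2$ has the form \eqref{eq:A1}.

\subsection{The FBI transform}

The form $b$ vanishes on $\{dy=0\}$ and is negative definite on $\{dx=0\}$.
These planes are therefore transversal, and $(x,y)$ are holomorphic coordinates
on phase space near $\rho_0$. The form $\xi\cdot dx-\eta\cdot dy$ is closed, so
there is a holomorphic function $\phi(x,y)$ with
\[
\phi'_x=\xi,\qquad\phi'_y=-\eta,\qquad\phi(0,y_0)=0 .
\]
We have $\det\phi''_{xy}\ne0$, because $(y,\eta)$ are coordinates too. The plane
$\{dx=0\}$ consists of the vectors $(Y,-\phi''_{yy}Y)$, on which
$b=-2(\im\phi''_{yy})Y\cdot\bar Y$. Hence $\im\phi''_{yy}>0$, and $\phi$ is an
FBI phase at $\rho_0$.

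Let $\chi\in C_0^\infty$ equal $1$ near $y_0$ and have small support. For $x$
near $0$ put
\begin{equation}\label{eq:T}
Tu(x;h)=\int e^{i\phi(x,y)/h}\chi(y)u(y)\,dy,\qquad
\Phi(x)=\max_{y\in\operatorname{supp}\chi}\big(-\im\phi(x,y)\big).
\end{equation}
The function $\Phi$ is real analytic near $0$, with $\Phi(0)=0$ and
$\frac2i\partial_x\Phi(0)=\phi'_x(0,y_0)=0$. So there are $C_0,r_1>0$ such that,
with $C$ and $k$ depending on $u$,
\begin{equation}\label{eq:growth}
|Tu(x;h)|\le Ch^{-k}e^{C_0|x|^2/h},\qquad|x|\le r_1 .
\end{equation}
We write $U\equiv U'$ if $U-U'=\mathcal O(e^{-c/h})$ for some $c>0$, uniformly
in a neighborhood of $x=0$ independent of $h$. Since $\Phi(0)=0$, this is
equality in Sj\"ostrand's space $H_{\Phi,0}$.

The following standard facts hold for any FBI phase so normalized and for any
classical analytic $P$ of order two; see \cite[\S\S4--7]{Sj82} and
\cite[\S\S2.5--2.7]{HS}.

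\begin{theorem}[Sj\"ostrand]\label{t:fbi}
{\rm(a)} $\rho_0\notin WF_a(u)$ if and only if $Tu\equiv0$.

{\rm(b) (Egorov's theorem.)} There is a classical analytic symbol near
$0\in\C^{2n}$, realized by a holomorphic function
$A=a_0+ha_1+\mathcal O(h^2)$, such that
\begin{equation}\label{eq:formal}
A(x,hD_x)e^{i\phi/h}=h^2\,{}^tP(y,D_y)e^{i\phi/h}
\end{equation}
as formal expansions in $h$, and
\begin{equation}\label{eq:egorov}
T(h^2Pu)\equiv(2\pi h)^{-n}\iint e^{-iv\cdot\xi/h}A(x,\xi;h)\,Tu(x+v)\,
dv\wedge d\xi .
\end{equation}
The integral is taken over the suitably oriented contour
$\xi=\frac2i\partial_x\Phi(x)-iK\bar v$, $|v|\le\epsilon$, for any large $K$ and
any $\epsilon>0$ small enough depending on $K$.
\end{theorem}

In \cite{HS}, part (b) is written for differential operators. The only property
of $P$ involved is that $T(h^2Pu)$ is again an integral with phase $\phi$ and a
classical analytic amplitude, namely the one in \eqref{eq:formal}. For
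pseudodifferential $P$ this holds, up to exponentially small errors, by analytic
stationary phase \cite[\S2]{Sj82}.

\subsection{The symbol on the FBI side}

\begin{lemma}\label{l:sub}
In the coordinates of Lemma~\ref{l:W} we have $a_0=p_2$, and $a_1=q$ on
$\Sigma_1$. In particular $A$ satisfies \eqref{eq:A1} and \eqref{eq:A2}.
\end{lemma}

\begin{proof}
Put $a^s=a_1+\frac i2\sum\partial_{x_j}\partial_{\xi_j}a_0$. The terms of order
$0$ in \eqref{eq:formal} give $a_0(x,\phi'_x)=p_2(y,-\phi'_y)$, which is the
first claim. The terms of order $1$ give
\[
a^s+\tfrac1{2i}\dv_x\big[(\partial_\xi a_0)(x,\phi'_x)\big]
=p^s-\tfrac1{2i}\dv_y\big[(\partial_\eta p_2)(y,-\phi'_y)\big].
\]
So $2i(p^s-a^s)$ is the divergence of $H_{p_2}$ in the coordinates $(x,y)$. On
$\Sigma_1$ this field vanishes, and its divergence in any coordinates is
$\tr2F=0$. Hence $a^s=p^s$ on $\Sigma_1$.

Write $a_0=f\cdot\zeta$, with $f_j=i(Bz)_j+R_j$. On $\{\zeta=0\}$ we have
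\[
H_{a_0}=f\cdot\partial_z,\qquad
\sum_j\partial_{x_j}\partial_{\xi_j}a_0=\tr\partial_zf .
\]
At $\rho\in\Sigma_1$ the matrix $\partial_zf$ is therefore the restriction of
$2F(\rho)$ to the $z$ directions. It is close to $iB$, so its $\nu$ eigenvalues
lie in the upper half plane and are the numbers $2i\mu_j(\rho)$. Thus, on
$\Sigma_1$,
\[
a_1=p^s-\tfrac i2\cdot2i\tr^+p_2=q .
\]
Now \eqref{eq:A2} follows from Lemma~\ref{l:lin}(iii).
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $\rho_0\notin WF_a(Pu)$ and put $U=Tu$. By Theorem~\ref{t:fbi}(a) we must
show that $U\equiv0$. Fix a large $K\ge8C_0$ and then a small
$\epsilon\le r_1/4$.

\medskip\noindent{\bf Step 1: the realization of $A$.}
In \eqref{eq:egorov} we may replace the contour by $\xi=-iK\bar v$,
$|v|\le\epsilon$. Indeed, by Stokes' formula the difference is an integral over
$|v|=\epsilon$. There, by \eqref{eq:growth}, the integrand is at most
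$Ch^{-k}\exp\big(((C_0-K)\epsilon^2+C|x|)/h\big)$, which is exponentially small
for $x$ near $0$. Since $T(Pu)\equiv0$, we obtain $\mathcal AU\equiv0$, where
\[
\mathcal AU(x)=\Big(\frac K{\pi h}\Big)^n\int_{|v|<\epsilon}e^{-K|v|^2/h}
A(x,-iK\bar v;h)\,U(x+v)\,L(dv)
\]
and $L(dv)$ is Lebesgue measure.

Write $A=\sum_\beta A_\beta(x;h)\xi^\beta$. The monomials $v^\beta$ are
orthogonal for radial weights, and
\[
\Big(\frac K{\pi h}\Big)^n\int_{\C^n}e^{-K|v|^2/h}|v^\beta|^2L(dv)
=\beta!\Big(\frac hK\Big)^{|\beta|}.
\]
Let $c_\beta$ be the fraction of this integral carried by $\{|v|<\epsilon\}$.
Taylor's formula shows that, for every polynomial $V$,
\[
\mathcal AV=A^\flat(x,hD)V,\qquad
A^\flat=\sum_\beta c_\beta A_\beta(x;h)\xi^\beta .
\]
Outside the ball, $e^{-K|v|^2/h}\le e^{-K\epsilon^2/2h}e^{-K|v|^2/2h}$. Hence
$0\le1-c_\beta\le2^{n+|\beta|}e^{-K\epsilon^2/2h}$, and $A^\flat-A$ is
exponentially small in a fixed neighborhood of $0$. By Lemma~\ref{l:sub},
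Proposition~\ref{p:est} applies to $A^\flat$.

\medskip\noindent{\bf Step 2: truncation.}
Put $M=8nK+2$ and $\Delta_r=\{x:\max_j|x_j|\le r\}$. Fix $r>0$ so small that
Proposition~\ref{p:est} holds for $A^\flat$ with this $M$, that
$\Delta_{2r}\subset\{|x|\le r_1/4\}$, and that $\mathcal AU$ is exponentially
small on $\Delta_{2r}$. Let $m=Mr^2/h$, and let $V$ be the sum of the terms of
degree at most $m$ in the Taylor series of $U$ at $0$.

Let $U_j$ be the homogeneous part of $U$ of degree $j$. Cauchy's inequality for
$t\mapsto U(tx)$ on the circle $|t|=2$, together with \eqref{eq:growth}, gives
$|U_j(x)|\le Ch^{-k}2^{-j}e^{4C_0|x|^2/h}$ for $|x|\le r_1/2$. Summing over
$j>m$,
\[
|(U-V)(x)|\le Ch^{-k}2^{-m}e^{K|x|^2/2h},\qquad|x|\le r_1/2 .
\]
Since $\frac12|x+v|^2\le|x|^2+|v|^2$, it follows that
\[
|\mathcal A(U-V)(x)|\le Ch^{-n-k}2^{-m}e^{K|x|^2/h},\qquad x\in\Delta_{2r}.
\]
On $\Delta_{2r}$ we have $|x|^2\le4nr^2$, while $2^{-m}\le e^{-(4nK+1)r^2/h}$.
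So both $U-V$ and $\mathcal A(U-V)$ are exponentially small on $\Delta_{2r}$.
The same is then true of $\mathcal AV$.

\medskip\noindent{\bf Step 3: conclusion.}
Proposition~\ref{p:est} and Cauchy's inequalities give, for small $h$ and some
$c>0$,
\[
\sup_{\Delta_r}|V|\le\|V\|\le\frac C{hr}\|\mathcal AV\|
\le\frac{2^nC}{hr}\sup_{\Delta_{2r}}|\mathcal AV|=\mathcal O(e^{-c/h}).
\]
Hence $U=V+(U-V)$ is exponentially small on $\Delta_r$, and
$\rho_0\notin WF_a(u)$. \qed

\section{A related model operator}\label{s:model}

We return to Example~\ref{ex} and take $\kappa=3$. The second eigenvalue
$q+2\mu$ then vanishes at the points of $\Sigma_1$ where $\eta_2=0$ and
$\eta_3>0$. These points do not belong to $\Sigma_2$.

\begin{proposition}
The operator $P_3$ satisfies $(H1)$--$(H3)$ on all of $T^*\R^3\setminus0$, but
it is neither $C^\infty$ nor analytic hypoelliptic. Hence \eqref{eq:high} cannot
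be dropped from Theorem~\ref{t:main}.
\end{proposition}

\begin{proof}
The hypotheses were checked in Example~\ref{ex}. Let $f$ be holomorphic near the
closed right half plane and put $u=y_1f(y_1^2-2iy_3)$. Then $D_2u=0$ and
\[
D_1^2u=-6y_1f'-4y_1^3f'',\qquad y_1^2D_3^2u=4y_1^3f'',\qquad-3D_3u=6y_1f',
\]
so $P_3u=0$. Take $f(t)=(t+\epsilon)^{1/2}$ and let $\epsilon\downarrow0$. The
locally uniform limit $u=y_1(y_1^2-2iy_3)^{1/2}$ solves $P_3u=0$ in the sense of
distributions. On $\{y_3=0\}$ it equals $y_1|y_1|$, so it is not $C^2$.
\end{proof}

\end{document}
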